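\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qt}[thm]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}

\title[Iitaka fibrations inside hyperk\"ahler manifolds]{The Iitaka fibration of submanifolds of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

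\begin{document}

\begin{abstract}
We prove analogues of Ueno's theorem on submanifolds of tori for a proper submanifold $X$ of an irreducible hyperk\"ahler manifold of dimension $2n$. If $K_X$ is semiample, and $X$ is coisotropic or has nef normal bundle, then $\kappa(X)\ge\dim X-n$. The general fibre of the Iitaka fibration is isotropic in the first case and covered by a torus in the second. The proof rests on the non-vanishing of certain Rozansky--Witten classes, due to Hitchin--Sawon and Nieper-Wi{\ss}kirchen. We also obtain versions of Matsushita's theorem for covering families and for compact leaves of foliations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is concerned with the canonical bundle of submanifolds of an irreducible hyperk\"ahler manifold $M$. Thus $M$ is compact, K\"ahler and simply connected, of dimension $2n$, and $H^0(M,\Omega^2_M)$ is spanned by a symplectic form $\sigma$. Submanifolds of $M$ will be compact, connected and different from $M$. Such a submanifold $X$ is \emph{isotropic} if $T_X\subset T_X^\perp$ and \emph{coisotropic} if $T_X^\perp\subset T_X$, orthogonals being taken for $\sigma$. By a \emph{Calabi--Yau manifold} we mean a connected compact K\"ahler manifold with vanishing real first Chern class. By a \emph{torus quotient} we mean a manifold with a finite \'etale cover which is a complex torus (possibly a point). The standard facts that we need are collected in the appendix.

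Suppose that $K_X$ is semiample. The general fibre $Y$ of the Iitaka fibration of $X$ is then a Calabi--Yau manifold, and one can ask the following.
\begin{enumerate}[(i)]
\item Is $Y$ a torus quotient?
\item Is $Y$ isotropic?
\item Is $\dim Y\le n$, that is, $\kappa(X)\ge\dim X-n$? This would follow from (ii).
\item If $\dim Y=n$, does $X$ come from a Lagrangian fibration of $M$?
\end{enumerate}

When the ambient manifold is a torus, (i) always holds, by Ueno's theorem \cite[Th.~10.9]{Uen75}. The reason is that $X$ can be translated in every direction. Accordingly, we call $X\subset M$ \emph{free} if it is a fibre of a smooth proper family $\cX\to S$ and its inclusion extends to a submersion $\cX\to M$. The normal bundle $N_X$ and its determinant $K_X$ are then globally generated.

In $M$, the answers are known in some extreme cases. For the general fibre of a fibration of $M$ they are given by Matsushita's theorem \cite{Mat99}. For a Lagrangian torus, (iv) is a question of Beauville, settled in \cite{GLR13,HW13}. For a hypersurface, (iii) follows from the injectivity of $\Sym^nH^2(M)\to H^{2n}(M)$ \cite{Bog96}; see \cite{AC17} for the link with Lagrangian fibrations. In higher codimension, Amerik and Campana \cite[Th.~1.7]{AC23} treat coisotropic submanifolds with semiample canonical bundle and algebraic characteristic leaves, and show that $\kappa(X)$ is the Kodaira dimension of the general leaf. We know of no general lower bound for $\kappa(X)$ in higher codimension, nor of a place where (i)--(iv) are formulated in this generality.

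Some hypothesis on the embedding is needed, since (i), (ii) and (iii) can all fail (Example \ref{ex:kummer}). Our main result is the following; $M$ need not be projective.

\begin{mainthm}\label{main}
Let $X\subset M$ be a submanifold with semiample canonical bundle, and let $Y$ be the general fibre of its Iitaka fibration.
\begin{enumerate}[\rm(1)]
\item If $X$ is coisotropic, then $Y$ is isotropic.
\item If $N_X$ is nef, then $Y$ is a torus quotient of dimension at most $n$.
\item If $X$ is free, then $Y$ is an isotropic torus quotient. It has dimension $n$ if and only if $X$ is swept out by smooth fibres of an almost holomorphic Lagrangian fibration of $M$.
\end{enumerate}
In each case $\kappa(X)\ge\dim X-n$.
\end{mainthm}

\section{Calabi--Yau submanifolds}

Matsushita's theorem says that, for $M$ projective, the general fibre of a non-trivial fibration of $M$ is a Lagrangian torus. Its converse is:

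\begin{thm}[\cite{GLR13}, {\cite[Th.~1.2]{HW13}}]\label{beauville}
A Lagrangian torus $A\subset M$ is a fibre of an almost holomorphic Lagrangian fibration of $M$, which is proper and smooth in a neighbourhood of $A$.
\end{thm}

Matsushita's argument uses a class in $H^2(M)$ pulled back from the base. No such class is available when the Calabi--Yau manifolds fibre only a submanifold of $M$, or when several of them pass through the general point. We use the characteristic classes of $M$ instead. Let $\gamma_j\in H^{2j}(M,\Omega_M^{2j})$ be the component of bidegree $(2j,2j)$ of $\td(M)^{1/2}$.

\begin{thm}[\cite{HS01,Nie03}]\label{HSN}
For $0\le j\le n$, one has $\int_M\gamma_j\,(\sigma\bar\sigma)^{n-j}\ne0$.
\end{thm}

Indeed, $\int_M\td^{1/2}>0$ by \cite{HS01}, and by \cite{Nie03}
$$\int_M\td^{1/2}e^{\alpha}=(1+\lambda(\alpha))^n\int_M\td^{1/2}\qquad(\alpha\in H^2(M,\CC)),$$
where $\lambda$ is a positive multiple of the Beauville--Bogomolov form. It remains to take $\alpha=t(\sigma+\bar\sigma)$ and to compare the powers of $t$.

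Theorem \ref{main} will follow from the next two statements, which only involve a neighbourhood of the Calabi--Yau submanifold.

\begin{thm}\label{family}
Let $\cY\to S$ be a smooth proper family of Calabi--Yau manifolds of dimension less than $2n$ over a connected complex manifold. Let $\varphi:\cY\to M$ be an immersion such that $d\varphi(T_{\cY})$ is coisotropic at every point. Then $\varphi^*\sigma$ vanishes on the fibres. If $\varphi$ is \'etale, the fibres are moreover torus quotients.
\end{thm}

In the second statement the submanifold is not assumed to move. A bundle is called \emph{flat} if it carries a flat holomorphic connection.

\begin{thm}\label{flat}
Let $Y\subset M$ be a submanifold whose normal bundle is a successive extension of flat bundles. Then $Y$ is a torus quotient, and $\dim Y\le n$.
\end{thm}

\begin{ex}
Let $M\to\PP^n$ be a Lagrangian fibration and $X$ the inverse image of a general linear subspace of codimension $c$, with $1\le c\le n$. Then $X$ is coisotropic and free, $K_X$ is the pull-back of $\cO(c)$, and $\kappa(X)=n-c$. The bound of Theorem \ref{main} is therefore sharp in each of these codimensions. Semiampleness cannot simply be dropped: if $\Sigma$ is a K3 surface, the exceptional divisor of $\Sigma^{[2]}$ is smooth, coisotropic and uniruled.
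\end{ex}

\begin{ex}\label{ex:kummer}
Let $M$ be the generalized Kummer sixfold of an abelian surface. The closure $X$ of the set of subschemes $\{a,-a,b,-b\}$ is a component of the fixed locus of the symplectic involution induced by $-1$ (see \cite{KV98}). It is a smooth symplectic fourfold, birational to the Hilbert square of a K3 surface, hence simply connected. Here $Y=X$, and (i), (ii), (iii) all fail.
\end{ex}

\begin{ex}
The tori in Theorem \ref{family} need not be Lagrangian. Let $E_1,\dots,E_n$ be distinct smooth fibres of an elliptic K3 surface $\Sigma$, and let $p_i\in E_i$. For $1\le r\le n$, the torus $E_1\times\dots\times E_r\times\{(p_{r+1},\dots,p_n)\}$ is free in $\Sigma^{[n]}$. If $\varphi$ is not \'etale, the fibres need not be torus quotients: an Enriques surface with K3 cover $\Sigma$ is Lagrangian in $\Sigma^{[2]}$.

Finally, the hypothesis $c_1=0$ cannot be weakened to $\kappa=0$. The subschemes of length two containing a given point of $\Sigma$ form a blown-up K3 surface. These surfaces cover $\Sigma^{[2]}$ and are not isotropic.
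\end{ex}

Theorems \ref{family} and \ref{flat} are proved in Section \ref{proofs}. We first draw their consequences, including Theorem \ref{main}.

\section{Covering families and compact leaves}

A fibration can be generalized in two ways: by allowing several fibres through a point, or by requiring only one of the fibres to be compact. Matsushita's theorem has a counterpart in both situations.

\begin{cor}\label{covering}
Let $\cY\to S$ be a smooth proper family of Calabi--Yau submanifolds of $M$, and $\varphi:\cY\to M$ the natural map. Let $Y$ be a fibre containing a point at which $\varphi$ is a submersion. Then $Y$ is an isotropic torus quotient with trivial normal bundle. If $\dim Y=n$, it is a smooth fibre of an almost holomorphic Lagrangian fibration.
\end{cor}

\begin{proof}
Replacing $S$ by a submanifold, we may assume that $\varphi$ is a local isomorphism at the given point. Its Jacobian restricts to a non-zero section of $K_Y$, and this section has no zero because $c_1(Y)=0$. So $\varphi$ is \'etale near $Y$, the bundle $N_Y$ is trivial, and Theorem \ref{family} applies. If $\dim Y=n$, then $Y$ is Lagrangian, so $\Omega^1_Y\simeq N_Y$ is trivial. Hence $Y$ is a torus, and we conclude by Theorem \ref{beauville}.
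\end{proof}

\begin{cor}
Consider a regular holomorphic foliation of rank $r<2n$ on an open subset of $M$, for instance the regular part of a singular foliation of $M$. Every compact leaf is a torus quotient, and there is no compact leaf if $r>n$.
\end{cor}

\begin{proof}
The Bott connection makes the normal bundle of a leaf flat. Apply Theorem \ref{flat}.
\end{proof}

\section{Kodaira dimension}

\begin{proof}[Proof of Theorem \ref{main}]
Since $K_X$ is semiample, the Iitaka fibration is a morphism. Over a dense Zariski open subset of its base it is a smooth family of Calabi--Yau manifolds, and $\kappa(X)=\dim X-\dim Y$. Assertion (1) is Theorem \ref{family} applied to this family.

If $N_X$ is nef, then $N_X|_Y$ is nef with determinant $K_Y$, hence numerically flat. By \cite[Th.~1.18]{DPS94}, it is a successive extension of hermitian flat bundles. The normal bundle of $Y$ in $X$ is trivial, so Theorem \ref{flat} applies to $Y$. This gives (2).

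Assume now that $X$ is free. We may take for $S$ a small polydisc, so that all the fibres $X_s$ are embedded in $M$. Their normal bundles are quotients of the trivial bundle with fibre $\CC^{\dim S}$. This defines a Gauss map to a Grassmannian,
$$G:\cX\longrightarrow S\times\mathrm{Gr},\qquad K_{X_s}=G^*\cO(1)|_{X_s}.$$
The Iitaka fibration of $X_s$ is the Stein factorization of $G|_{X_s}$. The dimension of $G(X_s)$ is the largest $k$ such that $c_1(X_s)^k\ne0$, so it does not depend on $s$. Hence $G$ attains its maximal rank at every point of the general Iitaka fibre $Y\subset X$, and has constant rank near $Y$.

Near $Y$, the fibres of $G$ thus define a foliation, whose holonomy along the compact leaf $Y$ is trivial. By Reeb stability they form a smooth proper family filling a neighbourhood of $Y$ in $\cX$. They are Calabi--Yau submanifolds of $M$, and Corollary \ref{covering} shows that $Y$ is an isotropic torus quotient.

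If $\dim Y=n$, the same corollary shows that $Y$ is a smooth fibre of an almost holomorphic Lagrangian fibration $f$. The Iitaka fibres close to $Y$ are mapped by $f$ into a ball, so they are fibres of $f$ as well. Conversely, if smooth fibres of such a fibration sweep out $X$, then $K_X$ is trivial on the general one, and $\dim Y\ge n$.
\end{proof}

\section{Proofs}\label{proofs}

We begin with the case of tori, which is the core of Theorem \ref{family}. We use the Atiyah class $a\in H^1(M,\Sym^3\Omega^1_M)$ and the Rozansky--Witten class $\Theta=\langle a,a\rangle\in H^2(M,\cO_M)$. The latter is a non-zero multiple of $\bar\sigma$ (see \S\ref{app:atiyah}), so it is enough to show that it vanishes on the fibres. The first two steps are a variant of the construction of action-angle coordinates, which \cite{HW13} applies to Lagrangian tori.

\begin{prop}\label{tori}
Let $\pi:\cA\to S$ be a smooth proper family of complex tori over a connected manifold. Let $\varphi:\cA\to M$ be an immersion such that $d\varphi(T_\cA)$ is coisotropic at every point. Then $\tau=\varphi^*\sigma$ vanishes on the fibres of $\pi$.
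\end{prop}

\begin{proof}
The restriction of $\tau$ to a fibre is zero if and only if its cohomology class is. So it vanishes either on all fibres or on none. Suppose that it vanishes on none, and choose such a family with $\dim S$ minimal. We may replace $S$ by any connected open subset. In particular we can write $\cA=(S\times\CC^p)/\Lambda$, where $S$ is a polydisc with coordinates $t$ and $\Lambda$ is a lattice of holomorphic maps $S\to\CC^p$. We regard $T_\cA$ as a subbundle of $\varphi^*T_M$, and put
$$V=T_\cA^\perp=\ker\tau.$$
As $\tau$ is closed, $V$ is an integrable subbundle of $T_\cA$.

\medskip\noindent\textbf{First step: reduction to the case $T_\cA=T_{\cA/S}+V$.}
Each $\ell\in\Lambda$ defines a vertical vector field on $\cA$, whose flow has period $1$. These fields commute and span $T_{\cA/S}$. The flow of $\ell$ acts on the finite-dimensional space $H^0(A_t,\Omega^2_\cA|_{A_t})$, where $A_t=\pi^{-1}(t)$. The bundle $\Omega^2_\cA|_{A_t}$ has an invariant filtration with trivial quotients $\Lambda^iT^*_{S,t}\otimes\Omega^{2-i}_{A_t}$, and the flow fixes the sections of these quotients. The action is therefore unipotent. Being periodic, it is trivial. Thus
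\begin{equation}\label{invariance}
L_\ell\,\tau=0\qquad(\ell\in\Lambda).
\end{equation}

In particular these flows preserve $V$. Together they act transitively on each fibre, so the rank of $T_{\cA/S}+V$ is constant along the fibres. After shrinking $S$, it is constant. The subbundle $T_{\cA/S}+V$ is integrable because $[\ell,V]\subset V$. It is therefore the inverse image of a foliation of $S$.

If this foliation had positive codimension, we could find a germ of smooth hypersurface $S_1\subset S$ which is a union of leaves. The hypersurface $\pi^{-1}(S_1)$ would be tangent to $V$. But if $C$ is a coisotropic subspace, every hyperplane of $C$ containing $C^\perp$ is coisotropic, being the inverse image of a hyperplane of the symplectic space $C/C^\perp$. This would contradict the minimality of $\dim S$. Hence $T_\cA=T_{\cA/S}+V$.

\medskip\noindent\textbf{Second step: adapted coordinates.}
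Let $2h$ be the rank of $\tau$. After shrinking $S$, we can choose $\ell_1,\dots,\ell_{2h}\in\Lambda$ which give a frame of $T_\cA/V$. By \eqref{invariance}, the forms $\beta_i=\tau(\ell_i,\cdot)$ are closed and the functions $\tau(\ell_i,\ell_j)$ are constant. The $\beta_i$ form a frame of the annihilator of $V$, in which $\tau$ has constant coefficients. After a constant change of frame,
$$\tau=\sum_{i=1}^h\beta_i\wedge\beta_{h+i}.$$
On $S\times\CC^p$ we write $\beta_i=du_i$. On each fibre the $u_i$ are affine functions with independent differentials. We complete them by linear forms $x_1,\dots,x_{p-2h}$ on $\CC^p$ to a system of coordinates $(u,x,t)$, shrinking $S$ again if necessary. This gives local coordinates on $\cA$, with transition maps of the form
\begin{equation}\label{transition}
(u,x,t)\longmapsto(u+\mathrm{const},\ x+\mu(t),\ t).
\end{equation}

Fix a fibre $A$. We cover it by small open sets $U_\alpha$, near each of which we identify $\cA$ with its image in $M$. By the uniqueness of coisotropic embeddings,\footnote{See \cite{Got82}. We only need the local statement, whose proof by Moser's method is the same in the holomorphic category.} a determination of $(u,x,t)$ extends to Darboux coordinates $(u,x,t,\xi,\eta)$ on $M$ such that
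$$\sigma=\sum du_i\wedge du_{h+i}+\sum dx_i\wedge d\xi_i+\sum dt_j\wedge d\eta_j,\qquad\cA=\{\xi=\eta=0\}.$$
Let $\nabla^\alpha$ be the flat connection of this chart, and put $E=\varphi^*T_M|_A$. The restriction of $a$ to $A$ is represented by the cocycle of cubic forms on $E$
$$c_{\alpha\beta}(v,w,z)=\sigma(\nabla^\beta_vw-\nabla^\alpha_vw,\ z).$$

Put $R=V|_A\cap T_A$. We filter $E$ by
$$E_{-3}=R\ \subset\ E_{-1}=V|_A\ \subset\ E_0=T_\cA|_A\ \subset\ E_1=R^\perp\ \subset\ E_3=E.$$
In any of our charts, give the vectors
$$\partial_x,\quad\partial_t,\quad\partial_u,\quad\partial_\eta,\quad\partial_\xi$$
the respective weights $-3,-1,0,1,3$. Then $E_i$ is spanned by the coordinate vectors of weight at most $i$, and $\sigma$ only pairs coordinate vectors of opposite weights.

\medskip\noindent\textbf{Third step: normalization of the cocycle.}
The submanifold $\cA$ is linear in each chart, and $\nabla^\alpha$ induces on it the flat connection of the coordinates $(u,x,t)$. For $v,w\in E_0$, formula \eqref{transition} shows that $\nabla^\beta_vw-\nabla^\alpha_vw$ is a combination of the $\partial_{x_i}$. Its coefficients are given by the Hessian of $\mu$, evaluated on $d\pi(v)$ and $d\pi(w)$. So this vector lies in $R$, and it vanishes if $v\in R$. Consequently
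\begin{equation}\label{vanish1}
c_{\alpha\beta}(E_0,E_0,E_1)=0,\qquad c_{\alpha\beta}(E_{-3},E_0,E_3)=0.
\end{equation}
We claim that, after adding a coboundary, we can keep \eqref{vanish1} and have in addition
\begin{equation}\label{vanish2}
c_{\alpha\beta}(E_{-3},E_1,E_1)=0.
\end{equation}

Along $A$, the vector $r_i=\partial_{x_i}$ does not depend on the chart; it is a constant vector field on $A$. Write $e_j^\alpha$ for the vector $\partial_{\eta_j}$ of the chart $\alpha$. For $v\in E_0$ we have $\sigma(v,e_j^\alpha)=dt_j(v)$, which does not depend on $\alpha$. Hence $e_j^\beta-e_j^\alpha$ lies in $V$, and the functions
$$f^{jk}_{\alpha\beta}=dt_k(e_j^\beta-e_j^\alpha)$$
form a cocycle with values in $\cO_A$. Along $\cA$, the connection $\nabla^\beta$ preserves $T_\cA$ and the forms $dt_k$. Since $e^\alpha_j$ is parallel for $\nabla^\alpha$ and $e^\beta_j$ is parallel for $\nabla^\beta$, we obtain
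$$c_{\alpha\beta}(r_i,e^\alpha_j,e^\alpha_k)=\sigma\bigl(\nabla^\beta_{r_i}(e_j^\alpha-e_j^\beta),e_k^\alpha\bigr)=-r_i\cdot f^{jk}_{\alpha\beta}.$$

The map $H^1(A,\CC)\to H^1(A,\cO_A)$ is surjective. So $(f^{jk}_{\alpha\beta})$ is cohomologous to a cocycle of constants, and its derivative along $r_i$ is a coboundary:
$$r_i\cdot f^{jk}_{\alpha\beta}=g_\beta^{ijk}-g_\alpha^{ijk}.$$
The left-hand side is symmetric in $j,k$, so we may take the $g^{ijk}_\alpha$ symmetric in $j,k$. Let $b_\alpha$ be the cubic form on $E|_{U_\alpha}$ whose only non-zero coefficients in the chart $\alpha$ are, up to permutation of the arguments, $b_\alpha(r_i,e_j^\alpha,e_k^\alpha)=g_\alpha^{ijk}$. It vanishes as soon as two of its arguments lie in $E_0$. In particular it satisfies \eqref{vanish1}, and $b_\beta(r_i,e_j^\alpha,e_k^\alpha)=g_\beta^{ijk}$. The cocycle $c_{\alpha\beta}+b_\beta-b_\alpha$ therefore satisfies \eqref{vanish1} and \eqref{vanish2}. We denote it again by $c_{\alpha\beta}$.

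\medskip\noindent\textbf{Conclusion.}
Let $i\le j\le k$ be weights with $i+j+k\le0$. If $i=-3$, then either $j\le0$ or $j=k=1$. If $i\ge-1$, then $j\le0$ and $k\le1$. In all cases \eqref{vanish1} and \eqref{vanish2} give
$$c_{\alpha\beta}(E_i,E_j,E_k)=0.$$
The class $\Theta|_A$ is represented by $\langle c_{\alpha\beta},c_{\beta\delta}\rangle$. In a chart, this is a sum of products of a coefficient of $c_{\alpha\beta}$ and a coefficient of $c_{\beta\delta}$, taken on two triples of coordinate vectors with opposite total weights. One of the two total weights is at most $0$, so each product vanishes. Thus $\Theta|_A=0$. It follows that $\bar\sigma|_A=0$ in $H^2(A,\cO_A)$, hence that $\tau|_A=0$, which is a contradiction.
\end{proof}

The simply connected factors are dealt with by the following lemma. Its proof relies on Verbitsky's use of Wirtinger's inequality to detect trianalytic subvarieties \cite{Ver95}, and the statement is close to his results on their deformations \cite{Ver98}.

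\begin{lem}\label{simple}
Let $W$ be an irreducible hyperk\"ahler manifold or a strict Calabi--Yau manifold, of positive dimension. If $j:W\to M$ is an immersion with trivial normal bundle $N$, then $\dim W=2n$.
\end{lem}

\begin{proof}
If $j^*\sigma=0$, then $\sigma$ makes $\Omega^1_W$ a quotient of $N$. This is impossible, as $W$ has no non-zero holomorphic $1$-form. So $W$ is hyperk\"ahler, say of dimension $2k$, with symplectic form $j^*\sigma$.

We use the notation of \S\ref{app:metric}. The normal bundle of $W$ in the twistor space of $M$ is an extension of $\cO_W$ by $N$. Since $H^1(W,\cO_W)=0$, it is trivial and its $H^1$ vanishes. By Kodaira's theorem,\footnote{See \cite{Kod62}. It applies to immersions, since an immersed compact manifold is embedded in a manifold \'etale over the target.} the deformations of $W$ form a smooth family whose total space is \'etale over the twistor space. Each small deformation lies in a twistor fibre $M_\zeta$, and every small $\zeta$ occurs. The holomorphic $4k$-form $\sigma_\zeta^{2k}$ vanishes on such a deformation, so
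$$\int_W(\sigma+2\zeta\omega_I-\zeta^2\bar\sigma)^{2k}=0.$$
By the Fujiki relation on $W$, this means that
$$q_W(\omega_I)=\tfrac12\,q_W(\sigma,\bar\sigma)=q_W(\omega_J).$$
Applying the Fujiki relation again, we get $\int_W\omega_I^{2k}=\int_W\omega_J^{2k}$.

Let $\cW\to B$ be the part of the family lying over $\zeta=0$. It is \'etale over $M$, and we give it the induced hyperk\"ahler structure. The last equality holds on every fibre of $\cW\to B$, and its left-hand side is $(2k)!$ times the volume. By the equality case of Wirtinger's inequality, the fibres are $J$-complex. Hence the hermitian orthogonal of $T_{\cW/B}$ coincides with its $\sigma$-orthogonal, which is a holomorphic subbundle.

So $T_\cW$ is the orthogonal direct sum of two holomorphic subbundles. Both are preserved by the Chern connection, which is the Levi-Civita connection. The local holonomy group $\mathrm{Sp}(n)$ acts irreducibly, so $T_{\cW/B}=T_\cW$.
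\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
We work near a given fibre $Y$. By the decomposition theorem, $Y$ has a finite \'etale cover $A\times W_1\times\dots\times W_m$, where $A$ is a torus and the $W_i$ are as in Lemma \ref{simple}. After shrinking $S$, this cover extends to the family. So we may assume that $Y=A\times W$, with $W=\prod W_i$. As the $W_i$ have no $1$-forms, $\varphi^*\sigma|_Y$ is the sum of its restrictions to the factors.

Since $H^0(W,T_W)=H^1(W,\cO_W)=0$, we have $H^1(Y,T_Y)=H^1(A,T_A)\oplus H^1(W,T_W)$. The deformations of $A$ and $W$ are unobstructed, so the product of their Kuranishi families is complete. Locally on $S$ we thus have $\cY=\cA\times_S\cW$, for deformations $\cA$ of $A$ and $\cW$ of $W$. Proposition \ref{tori}, applied to the family of tori $\cY\to\cW$, shows that $\varphi^*\sigma$ vanishes on $A$.

Now consider a slice $W_i\subset Y$. Its normal bundle in $\cY$ is an extension of trivial bundles, hence is trivial. If $\varphi$ is \'etale, this contradicts Lemma \ref{simple}; so in that case $m=0$ and we are done.

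In general, suppose that $\varphi^*\sigma$ does not vanish on $W_i$. It is then symplectic there, so $T_\cY|_{W_i}=T_{W_i}\oplus F$, where $F$ is the orthogonal of $T_{W_i}$. The bundle $F$ is trivial, and $\varphi^*\sigma$ has constant coefficients on it. Its kernel $T_\cY^\perp|_{W_i}$ is therefore trivial, and so is the dual bundle $(\varphi^*T_M/T_\cY)|_{W_i}$. The normal bundle of $W_i$ in $M$ is then an extension of trivial bundles, hence trivial. This again contradicts Lemma \ref{simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
As $K_Y=\det N_Y$, the manifold $Y$ is Calabi--Yau. Take a finite \'etale cover $A\times W_1\times\dots\times W_m$ as above. The normal bundle in $M$ of a slice $W_i$ is a successive extension of flat bundles. It is trivial, because $W_i$ is simply connected and $H^1(W_i,\cO_{W_i})=0$. By Lemma \ref{simple}, $m=0$.

The pull-back of $T_M$ to the torus $A$ is a successive extension of flat bundles, so it has a holomorphic connection (\S\ref{app:tori}). Lemma \ref{bott} below gives $\dim A\le n$.
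\end{proof}

The last lemma is modelled on Bott's vanishing theorem \cite{Bot70}.

\begin{lem}\label{bott}
Let $f:Y\to M$ be an immersion of a connected compact K\"ahler manifold. If $f^*T_M$ has a holomorphic connection, then $\dim Y\le n$.
\end{lem}

\begin{proof}
Put $d=\dim Y$, let $2h$ be the generic rank of the $2$-form induced by $\sigma$ on $Y$, and suppose that $d>n$. Then $h\ge1$. Let $N$ be the normal bundle of $f$. The class
$$f^*\at(T_M)\in H^1(Y,f^*\Omega^1_M\otimes\End f^*T_M)$$
maps to $\at(f^*T_M)=0$ in $H^1(Y,\Omega^1_Y\otimes\End f^*T_M)$. It therefore comes from $H^1(Y,N^*\otimes\End f^*T_M)$. The class $\gamma_h$ is a polynomial in the traces of the powers of $\at(T_M)$. Hence its pull-back to $H^{2h}(Y,f^*\Omega^{2h}_M)$ comes from $H^{2h}(Y,\Lambda^{2h}N^*)$.

Consider the map
$$\wedge\,\sigma^{n-h}:\Lambda^{2h}N^*\longrightarrow f^*K_M=\cO_Y\cdot\sigma^n.$$
Up to a constant, it sends $\theta_1\wedge\dots\wedge\theta_{2h}$ to the Pfaffian of the matrix $(\sigma^{-1}(\theta_i,\theta_j))$. The form $\sigma$ identifies $N^*$ with $T_Y^\perp$. At a general point, $T_Y\cap T_Y^\perp$ has dimension $d-2h$. The rank of $\sigma^{-1}$ on $N^*$ is thus
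$$(2n-d)-(d-2h)<2h.$$
So the map vanishes generically, hence everywhere.

It follows that $\gamma_h\wedge\sigma^{n-h}$ pulls back to zero in $H^{2h}(Y,f^*K_M)$. By \eqref{gamma}, $\bar\sigma^h$ pulls back to zero in $H^{2h}(Y,\cO_Y)$. Since $Y$ is compact K\"ahler, the form $\sigma^h$ vanishes on $Y$. This contradicts the definition of $h$.
\end{proof}

\section{Remaining questions}

Theorem \ref{flat} bounds the dimension of $Y$, but we have not proved that $Y$ is isotropic. The proof of Proposition \ref{tori} needs deformations of the torus, and these may be obstructed even when its normal bundle is trivial.

\begin{qt}
Is a torus in $M$ with flat normal bundle always isotropic?
\end{qt}

We have established (iv) only for free submanifolds. It fails for Lagrangian Enriques surfaces, but these are rigid.

\begin{qt}
Let $X\subset M$ be coisotropic, with $K_X$ semiample and $\kappa(X)=\dim X-n>0$. Its general Iitaka fibre is Lagrangian by Theorem \ref{main}. Is it a torus quotient?
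\end{qt}

Finally, the proofs of assertions (1) and (2) of Theorem \ref{main} only require $c_1(K_X)$ to be the class of a semiample $\mathbb Q$-line bundle, provided that $\kappa(X)$ is replaced by the numerical dimension of $K_X$. According to the preprint \cite{OAI26}, which we do not use, this holds whenever $K_X$ is nef.

\appendix
\section{Hyperk\"ahler summary}

\subsection{Metrics and decomposition}\label{app:metric}
We refer to \cite{Bea83,Fuj87}. A Calabi--Yau manifold has a finite \'etale cover which is a product of a torus, of irreducible hyperk\"ahler manifolds and of strict Calabi--Yau manifolds. The latter are simply connected and have no non-zero holomorphic $2$-form.

The manifold $M$ carries a Ricci-flat K\"ahler metric with holonomy $\mathrm{Sp}(n)$. This metric is real analytic, so its local holonomy group at every point is also $\mathrm{Sp}(n)$. We denote by $I,J,K$ its parallel complex structures and by $\omega_I,\omega_J,\omega_K$ their K\"ahler forms, and we scale $\sigma$ so that $\sigma=\omega_J+i\omega_K$. The twistor space is a complex structure on $M\times\PP^1$ for which the projection to $\PP^1$ is holomorphic. Its fibre $M_\zeta$ over $\zeta\in\CC$ has the holomorphic symplectic form
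$$\sigma_\zeta=\sigma+2\zeta\omega_I-\zeta^2\bar\sigma.$$

The Beauville--Bogomolov form $q_M$ on $H^2(M,\CC)$ satisfies the Fujiki relation $\int_M\alpha^{2n}=C\,q_M(\alpha)^n$, with $C>0$. One has $q_M(\sigma)=0$, and $H^{1,1}(M)$ is orthogonal to $\sigma$ and $\bar\sigma$.

\subsection{Atiyah classes}\label{app:atiyah}
The Atiyah class $\at(E)\in H^1(\Omega^1\otimes\End E)$ of a holomorphic bundle is represented by the differences of local holomorphic connections. It vanishes if and only if $E$ has a global one. On a compact K\"ahler manifold, the class $\tr(\at(E)^i)\in H^i(\Omega^i)$ is a non-zero universal multiple of $\mathrm{ch}_i(E)$ \cite{Ati57}.

Since $H^{2j}(M,\cO_M)=\CC\,\bar\sigma^j$, Theorem \ref{HSN} can be restated as
\begin{equation}\label{gamma}
\gamma_j\wedge\sigma^{n-j}=C_j\,\bar\sigma^j\otimes\sigma^n\quad\text{in }H^{2j}(M,K_M),\qquad C_j\ne0.
\end{equation}

The flat connection $\nabla^\alpha$ of a Darboux chart is torsion-free and preserves $\sigma$. Hence $c_{\alpha\beta}(v,w,z)=\sigma(\nabla^\beta_vw-\nabla^\alpha_vw,z)$ is symmetric in its three arguments. So $\at(T_M)$ is given by a class $a\in H^1(M,\Sym^3\Omega^1_M)$, as observed by Kapranov \cite{Kap99}. Contracting the three indices with $\sigma^{-1}$ gives a pairing $\langle\ ,\ \rangle$ on $\Sym^3\Omega^1_M$. The class $\Theta=\langle a,a\rangle\in H^2(M,\cO_M)$ is the simplest of the classes of Rozansky and Witten \cite{RW97}.

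Up to a non-zero constant, $\Theta$ is the contraction of $\tr(\at(T_M)^2)$ with $\sigma^{-1}$. So $\Theta\otimes\sigma^n$ is a non-zero multiple of $\gamma_1\wedge\sigma^{n-1}$. By \eqref{gamma}, $\Theta$ is a non-zero multiple of $\bar\sigma$.

\subsection{Bundles on tori}\label{app:tori}
On a complex torus, a successive extension $E$ of flat bundles has a holomorphic connection. We recall the argument for this classical fact. The fundamental group is abelian, so $E$ is a successive extension of flat line bundles. Each of these is the trivial $C^\infty$ line bundle with an operator $\bar\partial+b$, where $b$ is a constant $(0,1)$-form. We choose the same $b$ for isomorphic line bundles.

For two of these line bundles $L$ and $L'$, constant forms compute the Dolbeault cohomology of $\mathrm{Hom}(L,L')$: this is Hodge theory if $b=b'$, and otherwise both complexes are acyclic. By induction on the rank and the five lemma, all the extension classes have constant representatives. So $E$ is the trivial $C^\infty$ bundle with an operator $\bar\partial+B$, where $B$ is constant, and $\partial$ is a holomorphic connection on it.

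\begin{thebibliography}{DPS94}

\bibitem[AC17]{AC17}
E.~Amerik and F.~Campana, \emph{Characteristic foliation on non-uniruled smooth divisors on hyperk\"ahler manifolds}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 115--127.

\bibitem[AC23]{AC23}
E.~Amerik and F.~Campana, \emph{On algebraically coisotropic submanifolds of holomorphic symplectic manifolds}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2023), Art.~11.

\bibitem[Ati57]{Ati57}
M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[Bea83]{Bea83}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[Bog96]{Bog96}
F.~Bogomolov, \emph{On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. \textbf{6} (1996), 612--618.

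\bibitem[Bot70]{Bot70}
R.~Bott, \emph{On a topological obstruction to integrability}, Global Analysis, Proc. Sympos. Pure Math., vol.~16, Amer. Math. Soc., 1970, pp.~127--131.

\bibitem[DPS94]{DPS94}
J.-P. Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Fuj87]{Fuj87}
A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math., vol.~10, 1987, pp.~105--165.

\bibitem[GLR13]{GLR13}
D.~Greb, C.~Lehn and S.~Rollenske, \emph{Lagrangian fibrations on hyperk\"ahler manifolds -- on a question of Beauville}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 375--403.

\bibitem[Got82]{Got82}
M.~J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982), 111--114.

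\bibitem[HS01]{HS01}
N.~Hitchin and J.~Sawon, \emph{Curvature and characteristic numbers of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{106} (2001), 599--615.

\bibitem[HW13]{HW13}
J.-M. Hwang and R.~M. Weiss, \emph{Webs of Lagrangian tori in projective symplectic manifolds}, Invent. Math. \textbf{192} (2013), 83--109.

\bibitem[Kap99]{Kap99}
M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem[Kod62]{Kod62}
K.~Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. (2) \textbf{75} (1962), 146--162.

\bibitem[KV98]{KV98}
D.~Kaledin and M.~Verbitsky, \emph{Partial resolutions of Hilbert type, Dynkin diagrams, and generalized Kummer varieties}, preprint, 1998.

\bibitem[Mat99]{Mat99}
D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology \textbf{38} (1999), 79--83; addendum, ibid. \textbf{40} (2001), 431--432.

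\bibitem[Nie03]{Nie03}
M.~A. Nieper-Wi{\ss}kirchen, \emph{Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds}, J. Algebraic Geom. \textbf{12} (2003), 715--739.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Numerical semiampleness of nef adjoint classes on compact K\"ahler manifolds}, preprint, github.com/openai/math, 2026.

\bibitem[RW97]{RW97}
L.~Rozansky and E.~Witten, \emph{Hyper-K\"ahler geometry and invariants of three-manifolds}, Selecta Math. (N.S.) \textbf{3} (1997), 401--458.

\bibitem[Uen75]{Uen75}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math., vol.~439, Springer, 1975.

\bibitem[Ver95]{Ver95}
M.~Verbitsky, \emph{Tri-analytic subvarieties of hyperkaehler manifolds}, Geom. Funct. Anal. \textbf{5} (1995), 92--104.

\bibitem[Ver98]{Ver98}
M.~Verbitsky, \emph{Deformations of trianalytic subvarieties of hyperk\"ahler manifolds}, Selecta Math. (N.S.) \textbf{4} (1998), 447--490.

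\end{thebibliography}

\end{document}
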